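# Noetherian dimer algebras without nondegeneracy, and polynomial identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beil proved that a nondegenerate dimer algebra on a torus is noetherian if and only if it is cancellative. We replace nondegeneracy by the existence of a single perfect matching, and show that this last hypothesis cannot be dropped. We add a numerical criterion: each side of lattice length $\ell$ of the matching polygon carries exactly $2^\ell$ perfect matchings. We determine all indecomposable noetherian dimer algebras in positive genus, and give a noetherian criterion for ghor algebras in every positive genus. Finally, we answer Beil's question on polynomial identities. A lattice polygon is the matching polygon of a non-cancellative PI dimer algebra if and only if it has a side of lattice length at least two.

## 1. Introduction

Let $k$ be a field and $\Sigma$ a closed connected oriented surface of genus $g\ge1$. A *dimer quiver* is a finite quiver $Q$ embedded in $\Sigma$ whose faces are open discs bounded by directed cycles of length at least two. Paths are composed from left to right.

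Each arrow $a$ lies on two faces, one of each orientation, with boundaries $ar_a^+$ and $ar_a^-$. We call $r_a^\pm$ its *return paths*. The *dimer algebra* is
$$A=kQ/(r_a^+-r_a^- : a\in Q_1),$$
and $Z$ denotes its centre. The algebra is *cancellative* if, for paths in $A$, each of $pr=qr\ne0$ and $rp=rq\neq 0$ implies $p=q$.

A *perfect matching* is a set of arrows meeting each face exactly once. The quiver is *nondegenerate* if every arrow lies in a perfect matching. In positive genus nondegeneracy already excludes faces of length one, so our convention on faces loses no nondegenerate case.

If $Q$ has a perfect matching, it has a ghor algebra $\Lambda$ with centre $R$, a cycle algebra $S\supseteq R$, and a matching polytope $\Delta$. These are defined in §2. Each perfect matching lies on a lattice point of $\Delta$.

### Previous results

- Beil [Be1, Theorem 1.1] proved, for **nondegenerate** $Q$ on a torus, that cancellativity is equivalent to each of the following: $A$, $Z$, $\Lambda$ or $R$ is noetherian; $A$ or $\Lambda$ is finite over its centre; $R=S$. His list also has conditions on corner rings, simple modules, simple matchings and cyclic contractions. To my knowledge this is the strongest previous noetherian criterion.
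- Cancellativity is equivalent to consistency conditions on zigzag paths [Bo, IU1, BS]. Consistent dimer models on a torus have binomial matching multiplicities along the sides of $\Delta$ ([Gu, Corollary 3.8]; see also [Br]).
- Beil [Be1, §3] asked whether non-cancellative dimer algebras satisfy a polynomial identity (PI). He found free subalgebras in a special family.
- Baur and Beil [BB] studied the class of geodesic ghor algebras in higher genus. A general noetherian criterion, under an extra hypothesis on the noetherian locus, is in [Be2, Theorem 4.1].

### New results

**Theorem A.** *Let $g=1$ and suppose that $Q$ has at least one perfect matching. The following are equivalent.*

1. *$A$ is cancellative.*
2. *$A$ is left or right noetherian.*
3. *$A$ has the ascending chain condition on two-sided ideals.*
4. *$Z$ is noetherian.*
5. *$A$ is a finitely generated $Z$-module.*
6. *$e_iAe_i=Ze_i$ for every vertex $i$.*
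7. *$\Lambda$ is noetherian.*
8. *$R=S$.*
9. *$S$ is integral over $R$.*
10. *$\Delta$ is two-dimensional, and each side of lattice length $\ell$, endpoints included, carries exactly $2^\ell$ perfect matchings.*

Besides the weaker hypothesis, the implication (10)⇒(1) is new even for nondegenerate quivers. It is the converse of Gulotta's result.

The next theorem assumes nothing about matchings.

**Theorem B.**

(a) *For any dimer quiver of genus $g\geq1$, the algebra $A$ is left or right noetherian with no central idempotents other than $0,1$ if and only if $g=1$ and $A$ is cancellative.*

(b) *There is a dimer quiver on the torus, with no perfect matching, that satisfies (2)–(6) of Theorem A but not (1).*

**Theorem C.** *Let $g=1$ and let $\Delta$ be a two-dimensional convex lattice polygon.*

(a) *Suppose that every side of $\Delta$ has lattice length one. For every dimer quiver with polygon $\Delta$, the conditions of Theorem A are also equivalent to each of the following: $A$ is PI; $A$ has finite Gelfand–Kirillov dimension; $A$ contains no free algebra on two generators.*

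(b) *Suppose that some side has lattice length at least two. Then there is a nondegenerate dimer quiver with polygon $\Delta$ whose algebra is PI and has Gelfand–Kirillov dimension $3$, but is neither cancellative nor noetherian.*

The polygons in (a) are those whose toric threefold has at most an isolated singularity.

**Theorem D.** *Let $g\ge1$ and suppose that $Q$ has a perfect matching. The following are equivalent: $\Lambda$ is left noetherian; $\Lambda$ is right noetherian; $R$ is noetherian; $\Lambda$ is finite over $R$; $S$ is integral over $R$.*

*If $Q$ is nondegenerate, these hold if and only if, for each facet $E$ of $\Delta$, every vertex of $Q$ is incident with an arrow that belongs to no perfect matching on $E$.*

### Results used

The proofs use neither cyclic contractions nor the hard direction of Beil's theorem. We use two results on dimer models. For a dimer quiver on a torus with a perfect matching, cancellativity is equivalent to Ishii–Ueda consistency [IU1, §3], so we state both in terms of cancellativity.

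**(K1)** If $g=1$, $Q$ has a perfect matching and $A$ is cancellative, then $Q$ is nondegenerate [IU2, Proposition 8.1]. Moreover, over $\mathbb C$ we have $e_iAe_i=Ze_i$ for all $i$ [Be1, Proposition 2.1(7)].

**(K2)** Let $Q$ be as in (K1). Remove one corner from the set of lattice points of $\Delta$, and suppose that the convex hull $\Delta'$ of the rest is two-dimensional. Then deleting suitable edges of the dual graph gives a cancellative dimer quiver with polygon $\Delta'$ [IU2, Theorem 1.1].

Result (K2) is needed only for Theorem C(b). The ascending chains in §3 follow Beil. The idea in §4 of joining two vertices by a path that avoids a corner matching comes from Broomhead [Br].

## 2. Paths and the matching polytope

Let $\Gamma$ be the bipartite graph dual to $Q$. Its nodes are the faces of $Q$, and its edges are identified with the arrows. Let $\widetilde Q$ be the lift of $Q$ to the universal cover. A *walk* may traverse arrows backwards, and a *path* may not. The quiver $Q$ is strongly connected. For a function $w$ on arrows, $w(p)$ denotes its sum along $p$. We identify a matching with its indicator function.

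A *move* replaces a subpath $r_a^\pm$ by $r_a^\mp$. Paths modulo moves form a basis of $A$, and moves preserve $x(p)$ for every perfect matching $x$. Every vertex of the two faces of $a$ lies on $r_a^+$ or $r_a^-$. This gives the following fact, in both $Q$ and $\widetilde Q$.

**(Hom)** If two paths differ by a move and both avoid a vertex $v$, then they are homotopic in the complement of $v$.

All face boundaries based at a given vertex are equal in $A$. Their sum over the vertices is a central element $\sigma$. For a path $p:i\to j$ of length $L$, concatenating return paths gives a path $p^*:j\to i$ with
$$pp^*=\sigma^Le_i,\qquad p^*p=\sigma^Le_j. \tag{2.1}$$
Thus $A$ is cancellative exactly when $\sigma$ is not a zero divisor. Also, every walk defines an element of $A[\sigma^{-1}]$.

### Classes of paths

Suppose that $Q$ has a perfect matching $x_0$. Put $M=H_1(\Sigma,\mathbb Z)\oplus\mathbb Z$ and fix a spanning tree of $Q$. The *class* $[a]\in M$ of an arrow consists of the homology class of $a$, closed up through the tree, and the number $x_0(a)$. Extend this additively to walks. Every face has class $s=(0,1)$.

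Write $t^h$, $h\in M$, for the basis of the group algebra $k[M]$. There is a homomorphism
$$\varphi:A\to \operatorname{Mat}_{Q_0}(k[M]),\qquad (p:i\to j)\mapsto t^{[p]}E_{ij}.$$
Let $C_i$ be the monoid of classes of closed paths at $i$, and let $C=\sum_iC_i$. The monoid $C$ is generated by the classes of the finitely many simple cycles. Put
$$\Lambda=\varphi(A),\qquad R=k\Big[\bigcap_iC_i\Big],\qquad S=k[C].$$
A central element of $\Lambda$ is diagonal, and commuting with the arrows forces its diagonal entries to agree. So $R$ is the centre of $\Lambda$.

The next lemma is standard; compare [IU1, Lemma 2.1].

**Lemma 2.1.** *Let $g=1$.*

(a) *Let $\mu$ be the homomorphism on $1$-cycles of $\widetilde Q$ that takes the value $1$ on each directed face boundary. A closed walk $c$ of $\widetilde Q$ based over $i$ equals $\sigma^{\mu(c)}e_i$ in $A[\sigma^{-1}]$. This part needs no perfect matching.*

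(b) *The kernel of $\varphi$ is the kernel of $A\to A[\sigma^{-1}]$. In particular, $A$ is cancellative if and only if $\varphi$ is injective.*

*Proof.* In the plane, the face boundaries form a basis of the group of $1$-cycles, so $\mu$ is well defined. Every closed walk is a product of conjugates of face boundaries and their inverses. This proves (a).

The kernel of $\varphi$ is spanned by differences $p-q$ of paths with equal ends and equal class. For such a pair, $pq^{-1}$ lifts to a closed walk with $\mu=x_0(p)-x_0(q)=0$. Hence $p=q$ in $A[\sigma^{-1}]$. The reverse inclusion holds because $\varphi(\sigma)=t^s\cdot1$ is an invertible matrix. ∎

On the torus, $\Lambda$ is therefore the quotient of $A$ by its non-cancellative pairs, as in [Be1].

### The polytope

A *weight* is a function $w:Q_1\to\mathbb R$ with sum $1$ on each face. Since $w-x_0$ is a cocycle, there is a linear form $\bar w$ on $M_{\mathbb R}$ with $\bar w([c])=w(c)$ for all closed walks $c$. Every linear form with value $1$ at $s$ arises in this way. By the Birkhoff–König theorem for the bipartite graph $\Gamma$, the nonnegative weights are the convex combinations of perfect matchings.

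The *matching polytope* is
$$\Delta=\operatorname{conv}\{\bar x: x\text{ a perfect matching}\}.$$
It is a lattice polytope in a translate of $H^1(\Sigma,\mathbb R)$. We call its vertices *corners*. A matching $x$ *lies on* a face $F$ of $\Delta$ if $\bar x\in F$. A path is *$x$-free* if it has no arrow in $x$. It is *$F$-free* if it is $x$-free for every $x$ on $F$.

Let $K\subset M_{\mathbb R}$ be the rational polyhedral cone generated by $C$.

**Lemma 2.2.** *The dual cone of $K$ is the cone over $\Delta$. Consequently, for each nonempty face $F$ of $\Delta$, the classes of the $F$-free closed paths generate a face $F^*$ of $K$ of dimension $2g-\dim F$. The face $\Delta^*$ is the largest linear subspace in $K$.*

*Proof.* Each $\bar x$ is nonnegative on $K$. Conversely, let $\lambda\ne0$ be nonnegative on $K$. The cone $K$ spans $M_{\mathbb R}$, because backward arrows in a closed walk can be replaced by return paths. If $\lambda(s)=0$, then $[c]+[c^*]=Ls$ shows that $\lambda$ vanishes on $K$, which is impossible. So we may assume $\lambda(s)=1$, and $\lambda=\bar w$ for a weight $w$.

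No closed path has negative weight. Let $d(j)$ be the least weight of a path from a fixed vertex to $j$. For $a:i\to j$ put $w'(a)=w(a)+d(i)-d(j)$. Then $w'$ is a nonnegative weight inducing $\lambda$, so $\lambda\in\Delta$. The remaining statements are face duality for polyhedral cones. ∎

If $Q$ is nondegenerate, then $\Delta^*=0$, so the forms $\bar x$ span the dual of $M_{\mathbb R}$. Two paths with equal ends then agree in $\Lambda$ exactly when they meet each perfect matching equally often. So $\Lambda$ is the ghor algebra of [BB] in every genus.

A matching $x$ is *simple* if $Q\setminus x$ is strongly connected.

**Lemma 2.3.** *Let $F$ be a nonempty face of $\Delta$. Every $F$-free arrow lies on an $F$-free closed path. A matching on a corner is simple if and only if it is the only matching on that corner.*

*Proof.* Let $w$ be the average of the matchings on $F$. Let $a:i\to j$ be $F$-free, and let $U$ be the set of vertices reachable from $j$ by $F$-free paths. Suppose $i\notin U$. For each arrow $b:v\to v'$ put
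$$w'(b)=w(b)+\varepsilon\,(1_U(v')-1_U(v)).$$
No arrow of weight zero leaves $U$, so $w'\geq 0$ for small $\varepsilon>0$. Since $\bar w'=\bar w\in F$, the weight $w'$ is a convex combination of matchings on $F$. But $w'(a)>0$, a contradiction.

The quiver $Q\setminus x$ is always connected, since the return paths of an arrow of $x$ are $x$-free. If $x$ is alone on its corner, every arrow of $Q\setminus x$ lies on an $x$-free closed path, so $x$ is simple.

Conversely, let $x$ be simple and $\bar y=\bar x$. Then $y$ misses every $x$-free closed path. Hence $y\subseteq x$, and so $y=x$. ∎

## 3. Chain conditions

In this section $Q$ has a perfect matching. Consider the condition

**(★)** Every element of $K\cap M$ has a positive multiple in every $C_i$.

It suffices to check this on lattice vectors that generate the cone $K$.

Condition (★) holds if and only if $S$ is integral over $R$. Indeed, (★) puts a power of each monomial of $S$ in $R$. Conversely, compare coefficients of $t^{nh}$ in a monic equation of degree $n$ for $t^h$ over $R$. This gives $(n-m)h\in\bigcap_i C_i$ for some $m<n$.

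**Proposition 3.1.** *Let $B=\Lambda$, or let $g=1$ and $B=A$. If $B$ has the ascending chain condition on two-sided ideals, or if its centre is noetherian, then (★) holds.*

*Proof.* Let $c$ be a closed path at a vertex $v$. By (2.1) we can choose paths $p_i:i\to v$ and $q_i:v\to i$ with $p_iq_i=\sigma^Le_i$, where $L$ does not depend on $i$. For $n\geq0$ put $y_n=\sum_ip_ic^nq_i$. Then $\varphi(y_n)=t^{Ls+n[c]}\cdot1$ is central in $\Lambda$.

Suppose that $g=1$. For an arrow $a:i\to j$ put $\rho_a=q_iap_j$. By Lemma 2.1(b) there is an $N$ with $\sigma^N\rho_ac=\sigma^Nc\rho_a$ for all arrows $a$. Hence $\sigma^N\rho_ac^n=\sigma^Nc^n\rho_a$ for all $n$, and
$$\sigma^{N+L}y_na=\sigma^Np_ic^n\rho_aq_j=\sigma^Np_i\rho_ac^nq_j=\sigma^{N+L}ay_n.$$
So $\sigma^{N+L}y_n$ is central in $A$.

In both cases $B$ has central elements $z_n$ with image $t^{N's+n[c]}\cdot1$ in $\Lambda$, for a fixed $N'$. Either chain condition gives an equation $z_n=\sum_{m<n}b_mz_m$ with $b_m\in B$. Taking the $(i,i)$ entry in $\Lambda$, we get
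$$t^{n[c]}\in\sum_{m<n}k[C_i]\,t^{m[c]}.$$
Thus $(n-m)[c]\in C_i$ for some $m<n$. ∎

We also use the Artin–Tate lemma [MR, 13.9.10]: if a finitely generated $k$-algebra is a finite module over its centre, then the centre is finitely generated.

**Proof of Theorem D.** Each of the first four conditions implies (★), by Proposition 3.1 and Artin–Tate.

Assume (★). Choose $m\geq1$ with $t^{m[c]}\in R$ for every simple cycle $c$, and let $R_0$ be the algebra generated by these monomials. Then $R_0$ is noetherian and $S$ is finite over it. Removing cycles from a path shows that the $(i,j)$ entry of $\Lambda$ lies in $\sum_p t^{[p]}S$, where $p$ runs over the paths $i\to j$ without repeated vertices. So $\Lambda$ is a finite $R_0$-module, and all four conditions follow.

Now let $Q$ be nondegenerate. Then nontrivial closed paths have nonzero class. The cone $K$ is pointed, and its extremal rays are the faces $E^*$ for the facets $E$ of $\Delta$. So (★) says that, for each facet $E$, every vertex lies on a nontrivial $E$-free closed path. By Lemma 2.3 this is the stated condition. ∎

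## 4. A local criterion for cancellation

In this section $g=1$. Call a perfect matching $x$ *regular* if every vertex has both an incoming and an outgoing arrow outside $x$. Simple matchings are regular.

**Lemma 4.1.** *Let $x$ be regular.*

(a) *$\widetilde Q$ has no nontrivial $x$-free closed path.*

(b) *Any two $x$-free paths in $\widetilde Q$ with the same ends are related by moves.*

*Proof.* Deleting the arrows of $x$ merges the faces in pairs. This gives a cell decomposition of the torus with one cell for each $a\in x$, bounded by $r_a^+$ and $r_a^-$. Call an angle of a cell *mixed* if one of its two arrows enters the vertex and the other leaves it. Each cell has exactly two angles that are not mixed.

If the decomposition has $n_0$ vertices, $n_1$ edges and $n_2$ cells, it has $2n_1-2n_2=2n_0$ mixed angles. By regularity each vertex has at least two. So each vertex has exactly two.

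Lift the decomposition to the plane. Let $D$ be a disc bounded by a simple closed walk of length $b$. Suppose it has $m_0$ interior vertices, $m_1$ edges in total and $m_2$ cells. Then $(m_0+b)-m_1+m_2=1$, and the number of mixed angles in $D$ is
$$(2m_1-b)-2m_2=2m_0+b-2.$$
Exactly $b-2$ of these are at boundary vertices. If the boundary were directed, each of its $b$ vertices would have a mixed angle inside $D$. This proves (a).

By (a), two $x$-free paths $p,q$ with the same ends have no repeated vertices, and they meet their common vertices in the same order. So for (b) we may assume that they meet only at their ends and bound a disc $D$. We use induction on the number of cells in $D$. If $D$ is one cell, then $\{p,q\}=\{r_a^+,r_a^-\}$ for some $a$.

Otherwise $D$ has an interior edge. By regularity and (a), it extends to an $x$-free path $r$ through the interior of $D$ joining two distinct boundary vertices. Up to exchanging $p$ and $q$, there are two cases.

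- *Both ends of $r$ lie on $p$.* By (a), $p=p_1p_2p_3$, where $p_2$ has the same start and end as $r$. Induction gives $p=p_1rp_3=q$ modulo moves.
- *The path $r$ runs from an inner vertex of $p$ to an inner vertex of $q$.* Factor $p=p_1p_2$ and $q=q_1q_2$ at these vertices. Induction gives $p_1p_2=p_1rq_2=q_1q_2$ modulo moves. ∎

**Proposition 4.2.** *Suppose that $\dim\Delta=2$ and that each corner carries a regular matching. Let $i$ be a vertex that lies on a nontrivial $E$-free closed path for every side $E$. Then $\varphi$ is injective on $e_iA$.*

*Proof.* Let $x_1,\dots,x_r$ be regular matchings on the corners, in cyclic order. Let $c_j$ be a nontrivial closed path at $i$ that avoids $x_j$ and $x_{j+1}$. Its homology class $u_j$ is nonzero by Lemma 4.1(a). The affine function $\lambda\mapsto\lambda([c_j])$ is nonnegative on $\Delta$ and vanishes on the side $[\bar x_j,\bar x_{j+1}]$. So $u_j$ is an inward normal to that side. It follows that the closed polygonal curve
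$$\Pi:\quad u_1,\ u_1+u_2,\ u_2,\ u_2+u_3,\ \dots,\ u_r,\ u_r+u_1,\ u_1$$
avoids the origin and winds once around it.

Fix a lift $\tilde\imath$ of $i$. Call a path from $\tilde\imath$ *taut* if it is $x_j$-free for some $j$.

*Step 1: every vertex $v$ of $\widetilde Q$ is the end of a taut path.* Suppose not. Then no taut path passes through $v$. The lifts from $\tilde\imath$ of $c_{j-1}^Nc_j^N$ and $c_j^Nc_{j-1}^N$ are $x_j$-free and have the same end. By Lemma 4.1(b) they are related by moves, and all intermediate paths are $x_j$-free. By (Hom), the closed curve
$$P_j=c_{j-1}^Nc_j^N\,(c_j^Nc_{j-1}^N)^{-1}$$
has winding number zero about $v$.

In the $1$-cycle $\sum_jP_j$, the segments $c_j^N$ starting at $\tilde\imath$ cancel. The remaining closed curve follows $\tilde\imath+N\Pi$ at a distance bounded independently of $N$. For large $N$ it has winding number $\pm1$ about $v$, a contradiction.

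*Step 2: normal form.* Choose a taut path $p_v$ to each vertex $v$, with $p_{\tilde\imath}$ trivial. Suppose that $p_v$ is $x_j$-free, and let $q$ be any path from $\tilde\imath$ to $v$. Then $[q]=[p_v]+ms$ with $m=x_j(q)\ge0$. If $m=0$, then $q=p_v$ in $A$ by Lemma 4.1(b).

For an arrow $a:v\to v'$, write
$$[p_va]=[p_{v'}]+ms,\qquad [p_{v'}r_a^+]=[p_v]+m's.$$
Then $m,m'\geq0$ and $m+m'=1$. If $m=0$, then $p_va=p_{v'}$. If $m'=0$, then $p_va=p_{v'}r_a^+a=\sigma p_{v'}$.

By induction on length, every path from $\tilde\imath$ to $v$ equals $\sigma^np_v$ for some $n\geq0$. The end in $Q$ and the class of a path from $i$ determine both $v$ and $n$. Hence they determine the path as an element of $A$. ∎

## 5. Proof of Theorem A

Let $x$ be a perfect matching. *Switching* $x$ along an $x$-alternating simple cycle $z$ of $\Gamma$ changes $\bar x$ by the Poincaré dual of $z$, up to sign. This vector is zero if $z$ is contractible, and primitive otherwise. Recall that disjoint noncontractible simple closed curves on a torus have the same homology class up to sign.

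**Lemma 5.1.** *Let $\dim\Delta=2$, let $E$ be a side of lattice length $\ell$, and let $\Gamma_E\subseteq\Gamma$ be the union of the matchings on $E$. Then $E$ carries at least $2^\ell$ matchings. Equality holds if and only if the preimage of $\Gamma_E$ in the plane is a forest. In that case each endpoint of $E$ carries only one matching.*

*Proof.* Take matchings $x,y$ on the two endpoints. Their symmetric difference is a union of disjoint cycles $z_1,\dots,z_m$. At least $\ell$ of them are noncontractible, and the duals of these are parallel to $E$. Switching $x$ along any subset of the $z_j$ gives a matching on the line through $E$, hence on $E$. So $E$ carries at least $2^m\ge2^\ell$ matchings.

Suppose equality holds. Then $m=\ell$, and every matching on $E$ arises in this way. Each $z_j$ is noncontractible and moves $\bar x$ one lattice step towards $\bar y$. So $x$ and $y$ are alone on their endpoints. Also $\Gamma_E=x\cup y$ consists of isolated edges and the cycles $z_j$, so it lifts to a forest.

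Conversely, suppose that $\Gamma_E$ lifts to a forest. The fundamental group of each component is free and embeds in $\mathbb Z^2$. So each component has at most one cycle, and that cycle is noncontractible. The $x$-alternating cycles of $\Gamma_E$ are therefore disjoint, and they include the $z_j$.

Each of them moves $\bar x$ one step along the line through $E$. The step is towards $\bar y$, since $\bar x$ is an endpoint. They can all be switched together, so there are at most $\ell$ of them. Every matching on $E$ is obtained from $x$ by switching some of them, so there are at most $2^\ell$ such matchings. ∎

**Proof of Theorem A.** Recall that (9) is equivalent to (★). It is equivalent to (7) by Theorem D.

*Each of (2)–(8) implies (9).* We have (2)⇒(3), and (5)⇒(4) by Artin–Tate. Both (3) and (4) imply (★) by Proposition 3.1. Condition (6) gives $k[C_i]\subseteq R$ for all $i$, which is (8). Clearly (8)⇒(9).

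*Condition (1) implies (2)–(9).* Cancellativity and the monoids $C_i$ do not depend on $k$. So (K1) shows that all the $C_i$ are equal, which is (8). By Lemma 2.1, $A\cong\Lambda$. This gives (6), and Theorem D gives the rest.

*(9)⇒(10).* Let $x$ be a matching on a corner of $\Delta$. By Lemma 2.2 some $x$-free closed path has nonzero class. By (★), each vertex lies on a closed path whose class is a positive multiple of this one. That path is nontrivial and $x$-free, so $x$ is regular. By Lemma 4.1(a), no nontrivial closed path has class $0$.

Suppose $\dim\Delta<2$. By Lemma 2.2, $K$ contains $h$ and $-h$ for some nonzero $h\in M$. By (★), $C_i$ contains $nh$ and $-nh$ for some $n\geq1$. Concatenating the two paths gives a nontrivial closed path of class $0$, a contradiction. So $\dim\Delta=2$.

Let $E$ be a side. By Lemma 2.2 and (★), each vertex lies on an $E$-free closed path of nonzero class. Its homology class is nonzero, since $\bar y(s)=1$ for every matching $y$. So each vertex of $\widetilde Q$ lies on an unbounded path that does not cross the preimage of $\Gamma_E$. A simple cycle in this preimage would enclose a vertex of $\widetilde Q$. Hence the preimage is a forest, and Lemma 5.1 gives (10).

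*(10)⇒(1).* By Lemmas 5.1 and 2.3, each corner carries a single matching, and that matching is simple.

Let $E$ be a side and $i$ a vertex. The boundary of the region of $\Gamma$ containing $i$ lifts to a closed walk in the plane. This walk does not backtrack, because $\Gamma$ has no node of degree one. So it does not lie in a forest. By Lemma 5.1, some arrow at $i$ is $E$-free. By Lemma 2.3, $i$ lies on a nontrivial $E$-free closed path.

Proposition 4.2 now applies at every vertex. So $\varphi$ is injective and $A$ is cancellative. ∎

**Remark 5.2.** Beil's list includes the condition that the rings $e_iAe_i$ be pairwise isomorphic. This condition cannot be added to Theorem A. Take loops $u$ at $1$ and $v$ at $2$, arrows $a,c:1\to2$ and $b,d:2\to1$, and faces
$$ab,\quad uavb,\quad cd,\quad ucvd.$$
These glue to a torus. The set $\{a,c\}$ is a perfect matching, but $u$ lies in none, so $A$ is not cancellative by (K1). Yet the symmetry $u\leftrightarrow v$, $a\leftrightarrow b$, $c\leftrightarrow d$ exchanges the two corner rings.

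## 6. Proof of Theorem B

**Proposition 6.1.** *Let $g=1$ and suppose that $Q$ has no perfect matching. Then for some $m\ge1$,*
$$A\cong A[\sigma^{-1}]\times A/\sigma^mA,$$
*and both factors are nonzero. In particular, $A$ is not cancellative.*

*Proof.* By Hall's theorem there is a set $U$ of equally oriented faces whose set $N(U)$ of neighbours in $\Gamma$ is smaller than $U$. Choose one lift of each face in $U$. Let $U_L$ be the set of translates of these lifts by $\{1,\dots,L\}^2$. For large $L$,
$$|N(U_L)|\le |N(U)|L^2+O(L)<|U|L^2=|U_L|.$$

Write $\partial f$ for the sum of the arrows of a face $f$. The $1$-cycle
$$\gamma=\sum_{f\in N(U_L)}\partial f-\sum_{f\in U_L}\partial f$$
has nonnegative coefficients, so it is a sum of closed paths of $\widetilde Q$. Since $\mu(\gamma)<0$, one of these paths $c$ has $\mu(c)<0$. By Lemma 2.1(a), $c=\sigma^{\mu(c)}e_i$ in $A[\sigma^{-1}]$ for some vertex $i$.

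For any vertex $j$, choose a path $p:j\to i$. For large $n$, the image of $pc^np^*$ in $A[\sigma^{-1}]$ is a negative power of $\sigma$ times $e_j$. Hence some $b\in A$ maps to $\sigma^{-1}$. So $A\to A[\sigma^{-1}]$ is surjective. Call its kernel $T$.

Choose $m\geq 1$ with $\sigma^m(1-\sigma b)=0$. Then $1-\sigma^mb^m\in T$, so $A=T+\sigma^mA$. If $\sigma^ma\in T$, then $\sigma^ma=b^n\sigma^{m+n}a=0$ for large $n$. Thus $T\cap\sigma^mA=0$, which gives the decomposition.

The first factor is nonzero, because sending each arrow $i\to j$ to $E_{ij}$ sends $\sigma$ to $1$. The second is nonzero, because sending all arrows to zero gives a surjection $A\to k^{Q_0}$ that kills $\sigma$. Hence $\sigma$ is a zero divisor. ∎

**Proof of Theorem B(a).** The case $g\geq2$ is standard. The quotient $A/(\sigma-1)$ is the algebra of the fundamental groupoid of $\Sigma$ on $Q_0$, so it is a matrix ring over $k[\pi_1\Sigma]$. For $g\ge2$ the group $\pi_1\Sigma$ contains a nonabelian free group, and hence an infinite ascending chain of subgroups. So its group algebra, and therefore $A$, is neither left nor right noetherian.

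Let $g=1$. If $A$ is one-sided noetherian and has no nontrivial central idempotent, then $Q$ has a perfect matching by Proposition 6.1. So $A$ is cancellative by Theorem A.

Conversely, if $A$ is cancellative, then $Q$ has a perfect matching by Proposition 6.1. So $A$ is noetherian by Theorem A, and $Z\cong R$ is a domain. ∎

**Proof of Theorem B(b).** Take vertices $1,2,3,4$, a loop $y$ at $3$, a loop $z$ at $4$, and arrows
$$a:3\to1,\quad b:4\to1,\quad c:3\to2,\quad d:4\to2,$$
together with arrows $a',b',c',d'$ in the opposite directions. Take the faces
$$cc',\quad dd',\quad yab'zba'\qquad\text{and}\qquad aa',\quad bb',\quad ycd'zdc',$$
the first three clockwise and the last three anticlockwise. The link of each vertex is a single circle, and the Euler characteristic is $4-10+6=0$. So this is a dimer quiver on a torus.

A perfect matching would contain one of $a,a'$ and one of $b,b'$. It would then meet the first hexagon twice. So none exists.

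The relations $a=yab'zb$ and $a'=b'zba'y$, each applied twice, give
$$a=\sigma\, y^2ab'z^2b,\qquad a'=\sigma\, b'z^2ba'y^2.$$
Let $\mathfrak n$ be the ideal generated by the eight arrows other than $y,z$. By symmetry, $\mathfrak n\subseteq\sigma \mathfrak n$. Since $\sigma\in\mathfrak n$, we get $\sigma^mA=\mathfrak n$ for all $m\geq 1$. Every return path contains one of the eight arrows, so $A/\mathfrak n=k\times k\times k[y]\times k[z]$.

The function equal to $1$ on $a,b,c,d$, to $-1$ on $y$, and to $0$ elsewhere has sum $1$ on each face. Use it in place of $x_0$ to define $\varphi$. The induced map $A[\sigma^{-1}]\to \operatorname{Mat}_4(k[\mathbb Z^3])$ is injective by the proof of Lemma 2.1. It is surjective because walks realise all classes. By Proposition 6.1,
$$A\cong \operatorname{Mat}_4(k[\mathbb Z^3])\times k\times k\times k[y]\times k[z].$$
This algebra satisfies (2)–(6), and it is not cancellative. ∎

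## 7. Proof of Theorem C

### Free subalgebras

**Proposition 7.1.** *Let $g=1$. If a corner of $\Delta$ carries more than one perfect matching, then two closed paths at some vertex generate a free subalgebra of $A$.*

*Proof.* Let $x$ be a matching on that corner. By Lemma 2.2, the classes of $x$-free closed paths span the plane $\ker\bar x$. This plane projects isomorphically to $H_1(\Sigma,\mathbb R)$. So there are $x$-free closed paths $c,d$ with linearly independent homology classes. They intersect, and we base both at a common vertex $i$.

By Lemma 2.3, $x$ is not simple. So some vertex $v$ lies on no $x$-free closed path at $i$. Moves preserve $x$-freeness. By (Hom), two words in $c,d$ that are equal in $A$ are therefore equal in the free group $\pi_1(\Sigma\setminus\{v\},i)$.

The subgroup generated by $c$ and $d$ is free. It is not cyclic, since their homology classes are independent. So it is free on $c,d$. Distinct words in $c,d$ are thus distinct basis elements of $A$. ∎

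**Proof of Theorem C(a).** If $A$ is cancellative, it embeds in a matrix ring over $k[\mathbb Z^3]$. It is then PI and of finite Gelfand–Kirillov dimension. Each of these two properties excludes a free subalgebra on two generators.

If there is no such subalgebra, each corner carries exactly one matching by Proposition 7.1. Each side has length one, so it carries exactly two matchings. This is condition (10). ∎

### Non-cancellative PI algebras

**Proof of Theorem C(b).** We construct a cancellative quiver with polygon $\Delta$ and then split one vertex. In the language of zigzag paths, the splitting makes two parallel zigzag paths cross, a configuration studied in [GG]. We do not need that language.

Choose lattice coordinates in which $\Delta$ lies in the first quadrant and has the side $E=[(0,0),(\ell,0)]$, with $\ell\ge2$. Let $h$ be the largest second coordinate on $\Delta$. For large $\ell'$, the polygon $\Delta$ lies in the trapezoid
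$$\Delta_0=\operatorname{conv}\{(0,0),(\ell,0),(\ell',h),(0,h)\}.$$

*Step 1: a cancellative quiver for $\Delta_0$.* We start with the standard generalised conifold quiver on the torus; see for example [Na, §5]. Its vertex set is $\mathbb Z/(\ell+\ell')$, and it has arrows $X_i:i\to i+1$ and $Y_i:i+1\to i$. Call the $\ell$ indices $-1,0,\dots,\ell-2$ *lower*, and the others *upper*.

- If $i-1$ and $i$ have the same type, there is a loop $W_i$ at $i$, and there are faces $W_iX_iY_i$ and $W_iY_{i-1}X_{i-1}$.
- Otherwise there is a face $X_iY_iY_{i-1}X_{i-1}$.

A perfect matching consists of one of $X_i,Y_i$ for each index of one type, together with all loops between indices of the other type. As coordinates, use the values of a matching on the closed paths $X_0X_1\cdots X_{\ell+\ell'-1}$ and $W_0$. The polygon has corners $(0,0),(\ell,0),(\ell',1),(0,1)$. Its sides carry $2^\ell,2,2^{\ell'},2$ matchings. So the quiver is cancellative by Theorem A.

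Pass to the $h$-fold cyclic cover in which the $X$-cycle lifts to closed paths and $W_0$ unwinds to a cycle of length $h$. Moves lift, so the cover is cancellative. The cone $K$ is unchanged, because the $h$-th power of any closed path lifts to a closed path. By Lemma 2.2 the polygon of the cover is $\Delta_0$. The second coordinate of a matching now counts the lifts of $W_0$ that it contains. By Theorem A, the matchings on $E$ are exactly the $2^\ell$ lifted ones.

*Step 2: a cancellative quiver $Q'$ for $\Delta$.* Apply (K2) repeatedly, each time removing a corner outside $\Delta$. This gives a cancellative quiver $Q'$ with polygon $\Delta$. Deleting an edge of the dual graph contracts the corresponding arrow.

By Theorem A, all $2^\ell$ matchings on $E$ survive. Hence so do all lifts of $X_{-1},Y_{-1},X_0,Y_0$. Some matching of height $h$ survives, and hence so do all lifts of $W_0$. Thus no arrow incident with the set $V$ of vertices over $0$ is contracted.

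Call the lifts of $W_0$ *$W$-arrows*. They form a cycle through the $h$ vertices of $V$. Each vertex of $V$ also has two *entering* arrows, coming from outside $V$, and two *leaving* arrows, going outside $V$. The cyclic order at the vertex is

> entering, outgoing $W$, entering, leaving, incoming $W$, leaving.

An entering arrow followed by a $W$-arrow is a return path of a leaving arrow. The other return path of that leaving arrow contains no $W$-arrow. Similarly, a $W$-arrow followed by a leaving arrow can be replaced by a path without $W$-arrows. Induction on the number of $W$-arrows gives:

**(†)** Every path of $Q'$ that starts or ends outside $V$ is related by moves to a path without $W$-arrows.

*Step 3: splitting a vertex.* Fix $v\in V$, and replace it by two vertices joined by a new arrow $\beta:v'\to v''$. Attach the two entering arrows and the outgoing $W$-arrow to $v'$. Attach the two leaving arrows and the incoming $W$-arrow to $v''$. This inserts $\beta$ into the two face angles at $v$ that lie between an entering and a leaving arrow.

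The result is a dimer quiver $Q$ on the torus, with algebra $A$. Every perfect matching of $Q'$ is a perfect matching of $Q$. We use the same reference matching for both. Put $V^+=(V\setminus\{v\})\cup\{v',v''\}$. The full subquiver on $V^+$ consists of the $W$-path from $v'$ to $v''$ and the arrow $\beta$. It has $h+1$ vertices and no directed cycle.

Contracting $\beta$ preserves the classes of closed paths. Conversely, by (†), each closed path of $Q'$ based outside $V$ has the class of one without $W$-arrows, and that path lifts to $Q$. So for $i\notin V$ the monoid $C_i$ is the same for $Q$ and $Q'$.

Since $Q'$ satisfies (★), the two quivers have the same cone $K$, and hence the same polygon $\Delta$. Moreover, for each side $F$, every vertex outside $V^+$ lies on a nontrivial $F$-free closed path of $Q$.

Let $x$ be a corner matching of $Q'$. It is simple in $Q'$, by Lemmas 5.1 and 2.3. Apply (†) to $x$-free paths between $v$ and a vertex outside $V$, in both directions. This shows that $v$ has an entering arrow and a leaving arrow outside $x$. As $\beta\notin x$, the matching $x$ is regular in $Q$.

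By Lemma 4.1(a), no nontrivial closed path of $Q$ has class $0$. An arrow in no perfect matching would lie on such a path, by Lemmas 2.2 and 2.3 with $F=\Delta$. So $Q$ is nondegenerate.

*Step 4: $A$ is neither cancellative nor noetherian.* Each entering or leaving arrow belongs to a matching on $E$, and the subquiver on $V^+$ has no directed cycle. So $v'$ lies on no nontrivial $E$-free closed path. Thus (★) fails, and Theorem A applies.

*Step 5: $A$ is PI of Gelfand–Kirillov dimension $3$.* Let $T=\ker\varphi$, let $J$ be the ideal generated by the arrows, and let $e=\sum_{i\notin V^+}e_i$. By Step 3 and Proposition 4.2, $eT=0$.

Every path of length $h+1$ visits a vertex outside $V^+$, so $J^{h+1}\subseteq AeA$. Also $T\subseteq J$, because no nontrivial closed path has class $0$. Hence
$$T^{h+2}\subseteq AeAT=0.$$
The algebra $A/T$ embeds in a matrix ring over a commutative ring, so it satisfies a polynomial identity $f$. Then $A$ satisfies $f^{h+2}$.

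Every path of length greater than $h$ is a path of length at most $h+1$ followed by a path starting outside $V^+$. By Proposition 4.2, the second factor is determined in $A$ by its ends and its class in $M\cong\mathbb Z^3$. So the paths of length at most $n$ span a space of dimension $O(n^3)$.

For $i\notin V^+$, the monoid $C_i$ contains three linearly independent elements. This gives a cubic lower bound, so the Gelfand–Kirillov dimension is $3$. ∎

**Example.** For the triangle with corners $(0,0),(2,0),(0,1)$, one can apply Steps 3–5 to the two-vertex honeycomb quiver. The result has a loop $z$ at $1$, arrows $x,y:1\to2$, $\ \alpha,\beta:2\to3$, $\ x',y':3\to1$, and faces
$$x\alpha y',\qquad y\alpha x',\qquad x\beta y'z,\qquad y\beta x'z.$$
Its dimer algebra is nondegenerate, PI and nonnoetherian. The long side of its polygon has multiplicities $1,3,1$ rather than $1,2,1$.

## References

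[BB] K. Baur, C. Beil, *A generalization of cancellative dimer algebras to hyperbolic surfaces*, arXiv:2101.11512.

[Be1] C. Beil, *Noetherian criteria for dimer algebras*, arXiv:1805.08047.

[Be2] C. Beil, *Nonnoetherian geometry*, J. Algebra Appl. 15 (2016), arXiv:1109.4601.

[BS] J. Berggren, K. Serhiyenko, *Consistent dimer models on surfaces with boundary*, arXiv:2310.02454.

[Bo] R. Bocklandt, *Consistency conditions for dimer models*, Glasgow Math. J. 54 (2012).

[Br] N. Broomhead, *Dimer models and Calabi–Yau algebras*, Mem. Amer. Math. Soc., no. 1011 (2012), arXiv:0901.4662.

[GG] P. Galashin, T. George, *Move-reduced graphs on a torus*, arXiv:2212.12962.

[Gu] D. Gulotta, *Properly ordered dimers, R-charges, and an efficient inverse algorithm*, arXiv:0807.3012.

[IU1] A. Ishii, K. Ueda, *A note on consistency conditions on dimer models*, arXiv:1012.5449.

[IU2] A. Ishii, K. Ueda, *Dimer models and the special McKay correspondence*, Geom. Topol. 19 (2015), arXiv:0905.0059. Proposition 8.1 is Proposition 7.1 in the arXiv version.

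[MR] J. McConnell, J. Robson, *Noncommutative Noetherian Rings*, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

[Na] Y. Nakajima, *Variations of GIT quotients and dimer combinatorics for toric compound Du Val singularities*, arXiv:2309.16112.
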